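\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\II}{\mathbb I}
\newcommand{\Tc}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Pf}{\mathrm{Pf}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Integration of elliptic Lie algebroids]{Integration of elliptic Lie algebroids and of arbitrary generalized complex structures}
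\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bailey and Gualtieri showed that generalized complex structures over an integrable Poisson manifold are equivalent to holomorphic symplectic structures, defined up to Morita equivalence, on its Weinstein groupoid. We remove the integrability hypothesis, treat arbitrary symplectic groupoids, and extend the equivalence to all elliptic complex Lie algebroids. We also show that one holomorphic chart suffices: every generalized complex manifold becomes a Stein holomorphic Poisson manifold after pullback along a submersion with connected, simply connected fibres and a complex $B$-field transform. The main tool is the theorem that every smooth elliptic Lie algebroid is globally real analytic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A generalized complex manifold $M$ \cite{Hitchin,Gualtieri} carries a real Poisson structure $P$, and one expects the space of symplectic leaves of $P$ to be a complex space. Because the rank of $P$ can jump, this leaf space is seldom a manifold. The expectation must therefore be formulated for a symplectic groupoid integrating $P$, or for the stack which that groupoid presents.

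This integration problem goes back to Crainic \cite{Crainic}. Weinstein \cite{Weinstein} posed it for all complex Lie algebroids, and proposed to integrate the real-analytic ones to holomorphic stacks, leaving analyticity to be checked in each example. Bailey and Gualtieri \cite[Theorem 1.1]{BG} solved the generalized complex case when $P$ is integrable. They proved that generalized complex structures with Poisson structure $P$ are equivalent to \emph{weak holomorphic symplectic structures} on the Weinstein groupoid $G$ of $P$. Such a structure is a symplectic Morita equivalence between $G$ and the imaginary part of a holomorphic symplectic groupoid, called an \emph{atlas}. Their atlas lives over a disjoint union of small charts, supplied by Bailey's local normal form \cite{Bailey}. That normal form has since been extended to neighbourhoods of certain submanifolds \cite{BCL}. For arbitrary $P$, Qin \cite{Qin}, who also reports related work of Pantev, Pym and Safronov, describes generalized complex structures as complex structures up to homotopy on a formal stack. This description is infinitesimal and does not construct holomorphic charts.

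We show that neither the integrability of $P$ nor the presence of a Courant algebroid is needed. What matters is that the $+i$-eigenbundle $L$ is an \emph{elliptic} complex Lie algebroid, meaning that its anchor satisfies $\rho(L)+\overline{\rho(L)}=T_\C M$. Any such algebroid has a \emph{real part} $\rho^{-1}(TM)$, which for a generalized complex structure is the cotangent algebroid of $P$. On the global side, we take the Weinstein groupoid in the sense of Tseng and Zhu \cite{TZ,TZ2}. It always exists as an \'etale stack, and it is the usual Lie groupoid in the integrable case. A \emph{weak holomorphic structure} on it is a Morita equivalence with a holomorphic groupoid (Definition \ref{weak defn}).

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] Let $A$ be any real Lie algebroid. Differentiation is an equivalence from the category of weak holomorphic structures on the Weinstein groupoid of $A$ to the category of elliptic complex Lie algebroids with real part $A$.
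\item[(b)] Let $(M,P)$ be any Poisson manifold, integrable or not. Differentiation is an equivalence from the category of weak holomorphic symplectic structures on its Weinstein groupoid to the category of generalized complex structures with Poisson structure $P$.
\item[(c)] Both equivalences hold for an arbitrary groupoid (resp.\ symplectic groupoid) $G$, with no condition on the source fibres, if the infinitesimal structures are taken to be $G$-equivariant (Definition \ref{equivariant defn}).
\end{enumerate}
\end{thm}

The atlases we construct are global. To describe them, recall that a holomorphic Lie algebroid $\cA$ on $X$ has an elliptic \emph{Dolbeault algebroid} $\cA^D=T^{0,1}X\oplus\cA$, and that a holomorphic Poisson structure $\pi$ defines a generalized complex structure $L_\pi$. We write $p^!$ for pullback of Lie algebroids and Dirac structures.

\begin{thm}\label{global}
\leavevmode
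\begin{enumerate}
\item[(a)] Every smooth elliptic complex Lie algebroid on $M$ admits a real-analytic structure, unique up to isomorphism. Its pullback to the total space of $TM$ is a Dolbeault algebroid, for some complex structure on $TM$.
\item[(b)] Let $L$ be a generalized complex structure on $M$, with twisting form $H$. There are a Stein holomorphic Poisson manifold $(X,\pi)$, a surjective submersion $p:X\to M$ with connected and simply connected fibres, and a complex $2$-form $\beta$ on $X$, such that
\[
d\beta=p^*H\qquad\text{and}\qquad L_\pi=e^{\beta}\,p^!L .
\]
\end{enumerate}
\end{thm}

Part (b) strengthens the conclusion of \cite{BG} even when $P$ is integrable. In that case the atlas can be taken to be the Weinstein groupoid of $(X,\pi)$, so that $M$ and $X$ are Morita equivalent as Poisson manifolds in the sense of Xu \cite{Xu}. The atlases of \cite{BG} are in general not source-connected. The connectivity in (b) is optimal (Remark \ref{optimal}).

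The proof falls into two parts. Sections \ref{elliptic section} to \ref{groupoid section} are Lie-theoretic: we define differentiation and prove that it is fully faithful. Sections \ref{local section} to \ref{existence section} prove that integrations exist. We first obtain local analyticity by elliptic gauge fixing, adapting Malgrange's proof \cite{Malgrange} of the Newlander--Nirenberg theorem. We then glue the local analytic structures and complexify, as Weinstein proposed. Finally we remove two topological obstructions to reaching a Poisson structure. Section \ref{examples section} contains examples.

\begin{rem}(Local structure)
Along the way we show that every elliptic algebroid is locally a pullback of a Dolbeault algebroid (Theorem \ref{local form}). This extends Bailey's theorem, and the proof uses no Nash--Moser iteration. We also show that every generalized complex manifold is isomorphic to a real-analytic one (Corollary \ref{gc analytic}).
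\end{rem}

\begin{rem}(Ellipticity)
The derivative of a weak holomorphic structure is always elliptic, so the class of algebroids in Theorem \ref{main} cannot be enlarged. Analyticity also fails without ellipticity, for instance for the action algebroid of a vector field which is flat at a point but does not vanish near it \cite{Weinstein}.
\end{rem}

\section{Elliptic Lie algebroids and Dirac structures}\label{elliptic section}

This section fixes conventions and explains how to recognize a holomorphic structure inside an elliptic one. Manifolds are Hausdorff and second countable, except for arrow spaces and bibundles, and their components may have different dimensions. ``Analytic'' means real analytic, and ``$1$-connected'' means connected and simply connected. Isomorphisms cover the identity unless we say otherwise.

\subsection{Elliptic algebroids}

\begin{defn}
A \emph{complex Lie algebroid} on $M$ is a complex vector bundle $L$ with a $\C$-bilinear Lie bracket on sections and an anchor $\rho:L\to T_\C M$ satisfying the Leibniz rule. It is an \emph{elliptic algebroid} if $\rho(L)+TM=T_\C M$, or equivalently $\rho(L)+\overline{\rho(L)}=T_\C M$. In that case $L_\R=\rho^{-1}(TM)$ is a real Lie algebroid, the \emph{real part} of $L$ (see also \cite{Aguero}).
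\end{defn}

A map $f:N\to M$ is \emph{transverse} to a real algebroid $A$ if $df(TN)+\rho(A)=TM$ along $f$. The pullback algebroid $f^!A=\{(v,a):df(v)=\rho(a)\}$ is then defined. If $A=L_\R$, the same formula with $v\in T_\C N$ defines an elliptic algebroid $f^!L$ with real part $f^!A$. A map $g$ into $N$ is transverse to $f^!A$ exactly when $fg$ is transverse to $A$, and then $g^!f^!=(fg)^!$.

\subsection{Holomorphic gauges}

Let $\cA$ be a holomorphic Lie algebroid on $X$. Its \emph{Dolbeault algebroid} is $\cA^D=T^{0,1}X\oplus\cA$, where holomorphic sections of $\cA$ have their given bracket and commute with antiholomorphic vector fields \cite{LSX}. It is elliptic, and projection identifies its real part with the real algebroid underlying $\cA$. For a transverse holomorphic map $f$ we have $f^!(\cA^D)=(f^!\cA)^D$.

\begin{defn}
A \emph{holomorphic gauge} for an elliptic algebroid $L$ is a complex subalgebroid $V\subset L$ such that $L=L_\R\oplus V$ as real vector bundles.
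\end{defn}

\begin{lem}\label{gauge lemma}
An elliptic algebroid $L$ on $X$ with a holomorphic gauge $V$ is canonically of the form $\cA^D$, with $V=T^{0,1}X$. Gauge-preserving isomorphisms are precisely those induced by holomorphic isomorphisms.
\end{lem}

\begin{proof}
The anchor maps $V$ isomorphically onto an involutive complex subbundle complementary to $TX$. By the Newlander--Nirenberg theorem this is $T^{0,1}X$ for a complex structure. Put $\cA=\rho^{-1}(T^{1,0}X)$, and let $e_j\in\Gamma(V)$ lift the coordinate fields $\del/\del\bar z^j$. The operators $[e_j,\cdot]$ commute and preserve $\Gamma(\cA)$, so they define a holomorphic structure on $\cA$. Holomorphic sections have holomorphic anchor, and they are closed under the bracket by the Jacobi identity. The construction is natural.
\end{proof}

The next lemma produces the complex structures on all our groupoids and bibundles.

\begin{lem}\label{linking}
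Let $s:Z\to X$ and $t:Z\to X'$ be smooth submersions to complex manifolds carrying holomorphic algebroids $\cA$ and $\cA'$. Let $\theta:s^!\cA^D\to t^!\cA'^D$ be an isomorphism, and let
\[
\chi:s^!\cA^D\longrightarrow t^*\cA'\oplus s^*\cA
\]
be the map given by $\theta$ and the two projections. Suppose that $\chi$ is bijective on the real part. Then $Z$ has a complex structure for which $s$ and $t$ are holomorphic and $\theta$ is induced by a holomorphic isomorphism $s^!\cA\to t^!\cA'$. A vector $v$ has type $(0,1)$ exactly when $ds(v)$ and $dt(v)$ do and
\begin{equation}\label{type}
\theta(v,ds(v))=(v,dt(v)).
\end{equation}
\end{lem}

\begin{proof}
The kernel $W$ of $\chi$ is a complex subbundle complementary to the real part. It is the intersection of the subalgebroids $s^!T^{0,1}X$ and $\theta^{-1}(t^!T^{0,1}X')$, so it is a holomorphic gauge. This gives the complex structure and the description of its $(0,1)$-vectors, from which $s$ and $t$ are holomorphic. Now $W$ is contained in the standard gauge of $(s^!\cA)^D$ and has the same rank, so the two coincide. The same holds for $\theta(W)$, and Lemma \ref{gauge lemma} applies.
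\end{proof}

\subsection{Dirac structures}

For a closed complex $3$-form $H$, equip $\Tc_\C M=T_\C M\oplus T^*_\C M$ with its natural pairing and the bracket
\[
[v+\xi,w+\eta]=[v,w]+\mathrm L_v\eta-\iota_wd\xi+\iota_w\iota_vH.
\]

\begin{defn}
An \emph{elliptic Dirac structure} is a pair $(H,L)$, where $L\subset\Tc_\C M$ is maximal isotropic, involutive, and elliptic as an algebroid. An \emph{isomorphism} $(H,L)\to(H',L')$ is a complex $2$-form $\beta$ with $d\beta=H-H'$ and $e^\beta L=L'$, where $e^\beta(v+\xi)=v+\xi+\iota_v\beta$.
\end{defn}

For transverse $f$, the map $(v,df(v)+\xi)\mapsto v+f^*\xi$ realizes $f^!L$ as an elliptic Dirac structure with twist $f^*H$. Dirac structures on the members of an open cover can be glued along a cocycle of isomorphisms, since a \v Cech cocycle of $2$-forms is a coboundary.

After a choice of splitting, a \emph{generalized complex structure} $\II$ is a Dirac structure $(H,L)$ with $H$ real and $L\cap\bar L=0$. Here $L$ is the $+i$-eigenbundle, and it is elliptic. Isomorphisms of generalized complex structures are those given by \emph{real} $2$-forms. The real part is
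\begin{equation}\label{gc real part}
L_\R=\{\II\xi+i\xi:\xi\in T^*M\}.
\end{equation}
Taking imaginary parts in the bracket shows that $\xi\mapsto\II\xi+i\xi$ is an isomorphism from the cotangent algebroid of the Poisson structure $P=\rho\circ\II|_{T^*M}$.

A holomorphic Poisson structure $\pi$ gives the generalized complex structure
\[
L_\pi=T^{0,1}X\oplus\{\pi\xi+\xi:\xi\in T^*_{1,0}X\},\qquad H=0.
\]
This agrees with the convention of \cite{BG} after $\pi$ is rescaled by a real constant. The following is a form of the holomorphic reduction of \cite{GK}.

\begin{lem}\label{stein lemma}
Let $(H,L)$ be an elliptic Dirac structure on $Y$ with a holomorphic gauge for which $Y$ is Stein. Then $(H,L)\cong(H',T^{0,1}Y\oplus\cL)$, where $H'$ is a holomorphic $3$-form and $\cL\subset T^{1,0}Y\oplus T^*_{1,0}Y$ is a holomorphic Dirac structure. If $H$ is exact, we may take $H'=0$.
\end{lem}

\begin{proof}
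The gauge is an isotropic lift of $T^{0,1}Y$, so a $2$-form carries it to $T^{0,1}Y$ itself. Involutivity then gives $H=H^{3,0}+H^{2,1}$, with $\dbar H^{2,1}=0$. Forms of type $(2,0)$ fix $T^{0,1}Y$, and by Cartan's Theorem B one of them removes $H^{2,1}$. What remains is closed of type $(3,0)$, hence holomorphic. If it is exact, it has a holomorphic primitive, because $Y$ is Stein. Finally, isotropy gives $L=T^{0,1}Y\oplus\cL$ with $\cL$ of the stated type, and $\cL$ is holomorphic because $[\del/\del\bar z^j,\cdot]$ preserves its sections.
\end{proof}

\section{Reduction along a submersion}\label{reduction section}

Here we give a criterion for a structure to be a pullback. It is a variant of standard reduction procedures \cite{BCG,JO}, and we include a proof because we rely on its uniqueness statement.

Let $p:N\to M$ be a submersion with a section $u$. Let $K$ be a real algebroid, an elliptic algebroid or an elliptic Dirac structure on $N$. A \emph{flat lift} is a bracket-preserving real bundle map $\lambda:\ker dp\to K$ with $\rho\lambda=\Id$. If one exists, then $u$ is transverse.

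\begin{prop}\label{reduction}
Let $\lambda$ be a flat lift. If the fibres of $p$ are connected, there is at most one isomorphism $\theta:p^!u^!K\to K$ such that $u^!\theta=\Id$ and $\theta(v,0)=\lambda(v)$ for all $v\in\ker dp$. If the fibres are $1$-connected, there is exactly one.
\end{prop}

\begin{proof}
Let $K$ be an elliptic algebroid; the real case is the same. Let $D\subset K$ be the complex span of the image of $\lambda$. The formula $\nabla_vk=[\lambda v,k]$ defines a flat connection on $K/D$ along the fibres, for which $dp\circ\rho:K/D\to p^*T_\C M$ is parallel. Along $u$ we have $K/D\cong u^!K$. Any $\theta$ as in the statement induces a parallel isomorphism $p^*u^!K\to K/D$ extending this one. It is determined by that isomorphism and the anchor, which proves uniqueness.

If the fibres are $1$-connected, parallel transport gives $\varphi:K\to p^*u^!K$ with kernel $D$. Then $(\rho,\varphi):K\to p^!u^!K$ is an isomorphism of vector bundles, and we must check that it preserves brackets. Local sections of $K$ which are parallel modulo $D$ are those which normalize $\Gamma(D)$, and they span $K$. By the Jacobi identity, the bracket descends to parallel sections of $K/D$. We may compute it along $u$, using representatives whose anchors are tangent to $u$, and there it is the bracket of $u^!K$. So we can take $\theta=(\rho,\varphi)^{-1}$.

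Now let $(H,K)$ be Dirac. Since $D$ is isotropic, the $2$-forms $\beta$ satisfying $\lambda(v)=v+\iota_v\beta$ are the sections of an affine bundle modelled on $p^*{\wedge^2}T^*_\C M$. Since $D$ is involutive,
\[
\nabla_v\beta=\iota_v(H+d\beta)
\]
is horizontal. This formula defines an affine connection along the fibres, which is flat because $H+d\beta$ is closed. An isomorphism as in the statement is a parallel section with $u^*\beta=0$, so it is unique. If the fibres are $1$-connected, such a section exists. Then $H+d\beta$ is closed and horizontal, and therefore equals $p^*u^*H$. The Dirac structure $e^{-\beta}K$ contains the vertical vectors, so it is invariant under their flows, and therefore equals $p^!u^!K$.
\end{proof}

\begin{cor}\label{transversal}
Let $L$ be an elliptic algebroid on $N$, and let $i:M\to N$ be a closed submanifold transverse to $L_\R$. On a tubular neighbourhood $p:U\to M$ there is an isomorphism $p^!i^!L\cong L|_U$ which pulls back to the identity on $M$.
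\end{cor}

\begin{proof}
The corresponding statement for real algebroids is the splitting theorem of Bursztyn, Lima and Meinrenken \cite{BLM}. Applied to $L_\R$, it provides a flat lift of $\ker dp$. Now use Proposition \ref{reduction}.
\end{proof}

An \emph{analytic structure} on $L$ consists of analytic structures on $M$ and on the bundle $L$, compatible with the smooth ones, for which the anchor and bracket are analytic. As in \cite{Weinstein}, $L$ then extends to a holomorphic algebroid $\cL$ on a complexification $i:M\to Y$.

\begin{cor}\label{tube}
If $L$ is elliptic and analytic, then $Y$ can be shrunk to a tubular neighbourhood $p:Y\to M$ with $p^!L\cong\cL^D$. This isomorphism pulls back to the analytic identification $L=i^!\cL^D$.
\end{cor}

\begin{proof}
Under $TY|_M=T_\C M$, the anchor of the real algebroid underlying $\cL$ restricts to $\rho$. So ellipticity says exactly that $i$ is transverse. Projection identifies $i^!\cL^D$ with $\cL|_M=L$. To see that brackets agree, use coordinates $z$ which are real on $M$. A holomorphic section $a$ with anchor $h^j(z)\,\del/\del z^j$ gives the section $a+h^j(\bar z)\,\del/\del\bar z^j$ of $\cL^D$, whose anchor is tangent to $M$, and this assignment preserves brackets. Now apply Corollary \ref{transversal}.
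\end{proof}

\section{Weakly holomorphic groupoids and their differentiation}\label{groupoid section}

In this section we construct the functors of Theorem \ref{main} and prove that they are fully faithful. Essential surjectivity is proved in Section \ref{existence section}.

\subsection{Groupoids}

By a \emph{groupoid} $G\toto M$ we mean an \'etale stacky Lie groupoid \cite{TZ}. Thus $M$ is a manifold, $G$ is an \'etale differentiable stack, the source $s$ and target $t$ are submersions, and the groupoid axioms hold up to coherent isomorphisms. Lie groupoids are the case in which $G$ is a manifold. We write $u$ for the unit and $m$ for the multiplication.

The \emph{Weinstein groupoid} of a Lie algebroid $A$ is presented by the holonomy groupoid of the foliation of the space of $A$-paths by homotopy classes. It is a groupoid with Lie algebroid $A$, and it is the usual Lie groupoid when $A$ is integrable \cite{TZ}. For a Poisson manifold it is symplectic \cite{TZ2}. Its source fibres are $1$-connected. Indeed, this holds for the version defined by the monodromy groupoid \cite[Theorem 1.1]{Zhu}, and the holonomy groupoid is a quotient of that one with the same objects.

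Bundles, forms, algebroids and complex structures on an \'etale stack are invariant ones on an \'etale chart. The identities below are equalities between such objects. They are checked in charts and are unchanged when a map is replaced by an isomorphic one, so we suppress the coherence isomorphisms. Lemma \ref{linking} is local, and the proof of Proposition \ref{reduction} uses only local computations and parallel transport, so both apply to \'etale stacks.

Let $A$ be the Lie algebroid of $G$. A section $a$ gives a right-invariant vector field $a^R$, whose image under inversion we denote by $a^L$. These define commuting actions of $A$ which trivialize $\ker ds$ and $\ker dt$. Hence both $s^!A$ and $t^!A$ are isomorphic to the action algebroid $t^*A\oplus s^*A$, and we obtain an isomorphism
\begin{equation}\label{Ad}
\Ad:s^!A\to t^!A,\qquad (b^R+a^L,\,a)\longmapsto(b^R+a^L,\,b).
\end{equation}
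For a map $g:N\to G$, the composite $sg$ is transverse to $A$ if and only if $tg$ is. In that case we write $\Ad_g=g^!\Ad:(sg)^!A\to(tg)^!A$. Since $dm(c^R+b^L,\,b^R+a^L)=c^R+a^L$, we have $\Ad_{gh}=\Ad_g\Ad_h$.

If $(G,\omega)$ is a symplectic groupoid, we identify $A$ with the cotangent algebroid of the induced Poisson structure $P$ by the rule
\begin{equation}\label{moment}
\iota_{b^R+a^L}\,\omega=t^*b-s^*a .
\end{equation}
We use the same rule in the holomorphic category. For a form $\tau$ on $M$ we write $\delta\tau=t^*\tau-s^*\tau$.

\subsection{Equivariant structures}

An elliptic algebroid \emph{with real part $A$} comes with an isomorphism $A\cong L_\R$, and morphisms are isomorphisms which respect it.

\begin{defn}\label{equivariant defn}
A \emph{$G$-equivariant elliptic algebroid} is an elliptic algebroid $L$ with real part $A$, together with an isomorphism $\theta:s^!L\to t^!L$ which restricts to $\Ad$ on real parts and satisfies $\theta_{gh}=\theta_g\theta_h$ on the space of composable pairs.

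Equivariant Dirac structures are defined in the same way. For these, $\theta$ is a multiplicative complex $2$-form $\varpi$, and an isomorphism $\beta$ is equivariant when $\varpi'=\varpi+\delta\beta$. If $(G,\omega)$ is symplectic, an \emph{equivariant generalized complex structure} is an equivariant Dirac structure with $H$ real and $\Im\varpi=\omega$. Its isomorphisms are required to be real.
\end{defn}

To justify the last name, let $b\in A$ correspond to $\rho(b)+\xi\in L$. The equation $\theta(b^R,0)=(b^R,b)$ reads
\begin{equation}\label{IM}
\iota_{b^R}\varpi=t^*\xi .
\end{equation}
Thus $\Im\xi=b$. It follows that $L$ has no nonzero real elements, and by \eqref{gc real part} its Poisson structure is $P$.

\begin{prop}\label{ssc}
Suppose that $G$ has $1$-connected source fibres. Then every elliptic algebroid or Dirac structure with real part $A$ is equivariant in exactly one way, and every morphism is equivariant. If $G$ is symplectic, the same holds for generalized complex structures with Poisson structure $P$.
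\end{prop}

For Lie groupoids, the form $\varpi$ obtained here is the complex counterpart of the multiplicative forms of \cite{BCWZ,Crainic}.

\begin{proof}
Apply Proposition \ref{reduction} to $s:G\to M$, the section $u$, the structure $t^!L$ and the flat lift $b^R\mapsto(b^R,b)$. We get a unique $\theta:s^!L\to t^!L$ with $u^!\theta=\Id$ and $\theta(b^R,0)=(b^R,b)$. Every equivariant structure has these two properties. So does $\Ad$, which is therefore the real part of $\theta$.

The projection $(g,h)\mapsto h$ from the space of composable pairs has connected fibres. The isomorphisms $\theta_{gh}$ and $\theta_g\theta_h$ agree on real parts, hence on its vertical vectors, and they agree along its section $h\mapsto(1,h)$. By uniqueness they are equal. Uniqueness also shows that morphisms intertwine the $\theta$'s.

In the generalized complex case, $\Im\varpi-\omega$ is closed because $H$ is real. It is annihilated by $\ker ds$, by \eqref{gc real part}, \eqref{moment} and \eqref{IM}, and it pulls back to zero on the units. Hence it vanishes.
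\end{proof}

A \emph{complete transversal} is a map $f:X\to M$ which is transverse to $A$ and meets every orbit; it need not be an immersion. It defines a Morita equivalent groupoid $G[X]=X\times_MG\times_MX$ over $X$, with algebroid $f^!A$. We use the same letter for a form on $G$ and for its pullback to $G[X]$.

\begin{prop}\label{descent}
Let $f:X\to M$ be a complete transversal.
\begin{enumerate}
\item[(a)] Pullback is an equivalence from $G$-equivariant to $G[X]$-equivariant elliptic algebroids, and likewise for Dirac structures.
\item[(b)] If $\chi$ is a multiplicative form on $G$ and $\chi=\delta\sigma$ on $G[X]$, then there is a unique form $\tau$ on $M$ with $\delta\tau=\chi$ and $f^*\tau=\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
The source map $X\times_MG\to M$ is a surjective submersion. So there are an open cover $\{U_i\}$ of $M$ and maps $x_i:U_i\to X$ and $g_i:U_i\to G$ with $sg_i=\Id$ and $tg_i=fx_i$. Each $x_i$ is transverse to $f^!A$. Define maps into $G[X]$ by
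\begin{align*}
h_{ij}(g)&=\big(x_i(tg),\;g_i(tg)\,g\,g_j(sg)^{-1},\;x_j(sg)\big),&& g\in t^{-1}U_i\cap s^{-1}U_j,\\
k_i(x)&=\big(x_i(fx),\;g_i(fx),\;x\big),&& x\in f^{-1}U_i .
\end{align*}

(a) Given $(L',\theta')$ on $X$, glue the pullbacks $x_i^!L'$ along the cocycle $\theta'_{h_{ij}u}$ to obtain $L$. The maps $\Ad_{g_i}$ identify $A$ with $L_\R$. The maps $\theta'_{h_{ij}}$ glue to an equivariant structure on $L$, and the maps $\theta'_{k_i}$ glue to an equivariant isomorphism $L'\to f^!L$. Each compatibility needed here is an instance of the cocycle identity. An equivariant morphism $\varphi$ on $M$ satisfies $\varphi|_{U_i}=\theta_{g_i}^{-1}\circ x_i^!(f^!\varphi)\circ\theta_{g_i}$. Conversely, this formula produces $\varphi$ from any equivariant morphism of the pullbacks.

(b) We must have $\tau|_{U_i}=\tau_i:=x_i^*\sigma-g_i^*\chi$. Pulling back $\chi=\delta\sigma$ by $h_{ij}$ gives $\chi=t^*\tau_i-s^*\tau_j$, and restricting to the units gives $\tau_i=\tau_j$. Pulling back by $k_i$ gives $f^*\tau=\sigma$.
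\end{proof}

\subsection{Holomorphic groupoids}

A complex structure on a groupoid $\Phi\toto X$ is \emph{multiplicative} if all the structure maps are holomorphic, for a complex structure on $X$.

\begin{prop}\label{holomorphic groupoids}
Let $\Phi\toto X$ be a groupoid.
\begin{enumerate}
\item[(a)] Multiplicative complex structures on $\Phi$ correspond to isomorphism classes of $\Phi$-equivariant elliptic algebroids equipped with a holomorphic gauge. These objects have no nontrivial automorphisms.
\item[(b)] Multiplicative holomorphic symplectic structures $\Omega$ on $\Phi$ correspond to $\Phi$-equivariant Dirac structures of the form $(0,L_\pi)$, by $\varpi=\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $\Phi$ is holomorphic, so are its algebroid $\cA$ and the map $\Ad$. Thus $\cA^D$ is equivariant, and it has its standard gauge.

Conversely, let $(L,\theta)$ be equivariant with a gauge, so that $L=\cA^D$ by Lemma \ref{gauge lemma}. Formula \eqref{Ad} shows that Lemma \ref{linking} applies. It gives a complex structure on $\Phi$ for which $s$ and $t$ are holomorphic. If two composable vectors satisfy \eqref{type}, then so does their product, by the cocycle identity. So $m$ is holomorphic, and likewise the unit and the inversion. By the lemma, $\theta$ is induced by a holomorphic isomorphism, whose underlying real map is $\Ad$. Along the units it sends $(b^R,0)$ to $(b^R,b)$, so $\cA$ is the holomorphic algebroid of $\Phi$. The two constructions are therefore mutually inverse. An automorphism fixes the real part and the anchor, hence also the gauge, so it is trivial.

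(b) Given $\Omega$, we have $\cA^D=L_\pi$. The holomorphic form of \eqref{moment} says that $e^\Omega:s^!L_\pi\to t^!L_\pi$ is the isomorphism induced by $\Ad$.

Conversely, let $(0,L_\pi)$ be equivariant with $2$-form $\Omega$, and apply (a) to the gauge $T^{0,1}X$. Equation \eqref{type} says that $\iota_v\Omega=0$ for $v$ of type $(0,1)$. So $\Omega$ is closed of type $(2,0)$, hence holomorphic. By (a), it satisfies \eqref{moment} for $a,b\in T^*_{1,0}X$. If $v$ has type $(1,0)$ and $\iota_v\Omega=0$, then pairing with every $b^R$ gives $dt(v)=0$. Thus $v=a^L$ with $s^*a=0$, and so $v=0$. Hence $\Omega$ is symplectic, and it induces $\pi$.
\end{proof}

\subsection{Weak structures and their derivatives}

\begin{defn}\label{weak defn}
A \emph{weak holomorphic structure} on $G$ is a complete transversal $f:X\to M$ with a multiplicative complex structure on $G[X]$. A \emph{weak holomorphic symplectic structure} on $(G,\omega)$ is a complete transversal with a closed real $2$-form $\sigma$ on $X$ and a multiplicative holomorphic symplectic structure $\Omega$ on $G[X]$, such that $\Im\Omega=\omega+\delta\sigma$.

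In either case, a \emph{morphism} between structures over $X$ and $Y$ is a structure over $X\sqcup Y$ extending both. Two morphisms are composed by taking their unique common extension to $X\sqcup Y\sqcup Z$ (see Theorem \ref{fully faithful}) and restricting it to $X\sqcup Z$.
\end{defn}

\begin{rem}
For Lie groupoids this is the category of \cite{BG}. Our data give the symplectic bibundle $E=X\times_MG$, with $\omega_E=\sigma+\omega$. Conversely, let $E$ be any symplectic Morita bibundle between an atlas $\Phi\toto X$ and $G$. Localizing $\Phi$ over an open cover of $X$ gives an equivalent atlas, so we may assume that $E\to X$ has a section. The section identifies $E$ with $X\times_MG$ and $\Phi$ with $G[X]$, and it pulls $\omega_E$ back to $\sigma$. A morphism in our sense is a compatible holomorphic symplectic structure on the real bibundle $Y\times_MG\times_MX$. This is an equivalence in the sense of \cite{BG} covering the identity of $G$, taken up to isomorphism.
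\end{rem}

Let $f:X\to M$ be a complete transversal. A \emph{gauge over $f$} for an elliptic algebroid $L$ is a holomorphic gauge for $f^!L$. A \emph{gauge over $f$} for a generalized complex structure is an isomorphism of Dirac structures
\[
\beta:(f^*H,f^!L)\longrightarrow(0,L_\pi),
\]
for some holomorphic Poisson structure on $X$; here $\beta$ may be complex. By Proposition \ref{holomorphic groupoids}, an equivariant structure with a gauge over $f$ induces a weak structure on $G$. In the symplectic case it is given by
\begin{equation}\label{induced}
\sigma=\Im\beta,\qquad\Omega=\varpi+\delta\beta .
\end{equation}

\begin{prop}\label{derivative}
Every weak holomorphic (resp.\ weak holomorphic symplectic) structure over $f$ is induced by an equivariant elliptic algebroid (resp.\ generalized complex structure) with a gauge over $f$. This pair is unique up to unique isomorphism.
\end{prop}

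\begin{proof}
For algebroids, combine Propositions \ref{holomorphic groupoids}(a) and \ref{descent}(a).

In the symplectic case, Propositions \ref{holomorphic groupoids}(b) and \ref{descent}(a) give an equivariant Dirac structure $(H,L,\varpi)$ and an isomorphism $\beta$ from its pullback to $(0,L_\pi)$, with $\Omega=\varpi+\delta\beta$. These are unique up to a unique complex $2$-form. It remains to normalize the imaginary parts.

On $G[X]$ we have $\Im\varpi-\omega=\delta(\sigma-\Im\beta)$. By Proposition \ref{descent}(b), there is a real $\tau$ with $\delta\tau=\Im\varpi-\omega$ and $f^*\tau=\sigma-\Im\beta$. Transforming $(H,L)$ by $-i\tau$ replaces $\varpi$ by $\varpi-i\delta\tau$ and $\beta$ by $\beta+if^*\tau$. So we may assume that $\Im\varpi=\omega$ and $\Im\beta=\sigma$. The equations $d\varpi=-\delta H$ and $d\beta=f^*H$ then show that $\Im H$ is killed by both $\delta$ and $f^*$. By the uniqueness in Proposition \ref{descent}(b), $H$ is real. For the same reason, a $2$-form relating two normalized solutions is real.
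\end{proof}

\begin{defn}
The equivariant structure of Proposition \ref{derivative} is the \emph{derivative} of the weak structure.
\end{defn}

\begin{rem}
On $E=X\times_MG$, the form $\varpi+t^*\beta$ carries $s^!L$ to $t^!L_\pi$, and its imaginary part is $\omega_E$. Up to a real $B$-field, $s^!L$ is therefore $e^{-i\omega_E}t^!L_\pi$. This bundle is spanned by part of the graph of $-i\omega_E$, together with the generators of the $G[X]$-action lifted by $\Re\Omega$. So $L$ is the Courant reduction of the symplectic manifold $E$ which is used in \cite{BG}, up to the sign convention $v+\xi\mapsto v-\xi$.
\end{rem}

\subsection{Uniqueness of integration}

\begin{thm}\label{fully faithful}
Differentiation is a fully faithful functor. Its essential image consists of the equivariant structures which admit a gauge over some complete transversal.
\end{thm}

\begin{proof}
Consider weak structures over $X_1,\dots,X_n$, with derivatives $L_1,\dots,L_n$. Apply Proposition \ref{derivative} to $\bigsqcup X_j$. It shows that a common extension amounts to an equivariant structure $L$, taken up to isomorphism, with gauges over the $X_j$ which induce the given weak structures. Apply the proposition again to each $X_j$. It shows that these gauges amount to isomorphisms $L\to L_j$. Hence common extensions correspond bijectively to chains of isomorphisms $L_1\to\cdots\to L_n$, compatibly with restriction.

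The case $n=2$ gives the bijection on morphisms. The case $n=3$ shows that composition is well defined and is preserved. The last assertion is Proposition \ref{derivative}.
\end{proof}

\section{Local analyticity}\label{local section}

This section contains the analysis. Following Malgrange's strategy \cite{Malgrange}, we first solve a determined elliptic system for a choice of gauge. The Jacobi identity then becomes an analytic elliptic system for the structure functions. Here the unknowns are a coframe of the algebroid as well as coordinates on the base. We take part of the coframe to be exact, so that the structure functions depend only on first derivatives of the unknowns.

\begin{thm}\label{local analytic}
An elliptic algebroid admits an analytic structure near any point.
\end{thm}

By Corollary \ref{transversal}, $L$ is locally the pullback of its restriction to a slice complementary to $\rho(L_\R)$ at the given point. So we may assume that the anchor of $L_\R$ vanishes at that point, which we call $0$. Then $\rho(L_0)$ is a complex subspace complementary to $T_0M$. Hence there are smooth coordinates $z\in\C^n$, centred at $0$, with $\rho(L_0)=\mathrm{span}\{\del/\del\bar z^j\}$. We may assume $n\ge1$.

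Let $d_L$ be the differential of $L$. The sections $d_Lz^j$ of $L^*$ vanish at $0$, and the $d_L\bar z^j$ are independent there. Complete the latter to a frame by $\eta^1,\dots,\eta^k$.

\subsection{The gauge condition}

Our unknown is $\Xi=(w,g,b)$, consisting of new coordinates $w^j$ and complex functions $g^a_c$ and $b^a_j$. We require $\Xi$ to have the same $1$-jet at $0$ as $(z,\Id,0)$. Put
\[
b^a=b^a_j\,d_L\bar w^j,\qquad \vartheta^a=g^a_c\,\eta^c+b^a .
\]
Then $(d_L\bar w,\vartheta)$ is a frame of $L^*$ near $0$. We identify sections of $\wedge^\bullet L^*$ with their arrays of coefficients in this frame, and let $\del_j=\del/\del w^j$ and $\del_{\bar\jmath}=\del/\del\bar w^j$ act on coefficients. Let $\iota_{\bar\jmath}$ and $\iota_a$ be the contractions dual to the frame, and set
\[
\dbar=\sum_j d_L\bar w^j\wedge\del_{\bar\jmath},\qquad
\dbar^*=-\sum_j\iota_{\bar\jmath}\,\del_j,\qquad
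\square=\dbar\dbar^*+\dbar^*\dbar=-\sum_j\del_j\del_{\bar\jmath}.
\]
The anchor and bracket of $L$ are determined by the coefficients of
\[
\sA^j=d_Lw^j\qquad\text{and}\qquad\sC^a=d_L\vartheta^a .
\]
Since $d_Lb^a=d_Lb^a_j\wedge d_L\bar w^j$, these coefficients are smooth functions of $z$ and the $1$-jet of $\Xi$. Note that $\sA^j(0)=0$.

\begin{lem}\label{gauge fixing}
There is a smooth $\Xi$ near $0$, with the prescribed $1$-jet, such that
\begin{equation}\label{gauge}
\dbar^*\sA^j=0,\qquad \dbar^*\sC^a+\dbar\dbar^*b^a=0 .
\end{equation}
\end{lem}

\begin{proof}
In the fixed coordinates $z$, the coefficients of $\del_j$ and $\del_{\bar\jmath}$ are entries of the inverse Jacobian matrix of $w$. So \eqref{gauge} is a smooth system $\mathcal F(z,\Xi,\nabla\Xi,\nabla^2\Xi)=0$, affine in $\nabla^2\Xi$. It has $n+k(n+k)$ complex equations and the same number of unknowns.

To find its principal part at $0$, write $\Xi=(z+\dot w,\Id+\dot g,\dot b)$, where the dotted terms are $O(|z|^2)$. Since $d_Lz=O(|z|)$, the differential of any dotted function $h$ is $(\del h/\del\bar z^j)\,d_L\bar z^j$ modulo $O(|z|^2)$. To the same order, $\vartheta=\eta$, while $d_L\bar w-d_L\bar z$ is linear in $\nabla\dot w$. Let $\sA_0$ and $\sC_0$ be the arrays belonging to $(z,\Id,0)$. Then, modulo $O(|z|^2)$,
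\[
\sA=\sA_0+\dbar\dot w,\qquad
\sC=\sC_0+\dbar(\dot g\,\vartheta+\dot b)+l(\nabla\dot w).
\]
Here $l$ is a constant real-linear map, which comes from rewriting $d_L\eta$ in the new frame. No such term occurs in $\sA$, because $\sA_0(0)=0$. Since $\dbar^*(\dot g\,\vartheta)=0$, the principal part of \eqref{gauge} at $0$ is
\[
\Lambda(\dot w,\dot g,\dot b)=\big(\square\dot w,\ \square(\dot g\,\vartheta+\dot b)+l'(\nabla^2\dot w)\big),
\]
for a constant real-linear $l'$. This operator is triangular with Laplacians on the diagonal. In particular it is elliptic, and we can choose a quadratic polynomial $\Xi_0$ with the prescribed $1$-jet which solves \eqref{gauge} at the point $0$.

Now substitute $\Xi(z)=\Xi_0(z)+r^2v(z/r)$, where $v$ is of class $C^{2,1/2}$ on the closed unit ball and has zero $1$-jet at $0$. In the variable $y=z/r$, the equation becomes
\[
\mathcal F\big(ry,\ \Xi_0(ry)+r^2v,\ \nabla\Xi_0(ry)+r\nabla v,\ \nabla^2\Xi_0+\nabla^2v\big)=0.
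\]
The left side is a $C^1$ function of $(r,v)$ near $(0,0)$, with values in $C^{0,1/2}$, and at $r=0$ it equals $\Lambda v$. The operator $\Lambda$ has a bounded right inverse: solve the Dirichlet problems in triangular order, and subtract the affine Taylor polynomial at $0$. By the implicit function theorem there is a solution for small $r>0$. It is smooth near $0$ by Schauder regularity.
\end{proof}

\subsection{The Jacobi identity}

\begin{proof}[Proof of Theorem \ref{local analytic}]
Take $\Xi$ from Lemma \ref{gauge fixing}. For every section $\alpha$ of $\wedge^\bullet L^*$ we have
\[
d_L\alpha=\dbar\alpha+\sA^j\wedge\del_j\alpha+\sC^a\wedge\iota_a\alpha,
\]
because both sides are derivations which agree on functions and on the frame. Now let $\alpha$ be one of the $\sA^j$ or $\sC^a$. Then $d_L\alpha=0$. Applying $\dbar$ to \eqref{gauge} gives $\dbar\dbar^*\alpha=0$. Therefore
\begin{equation}\label{analytic system}
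\square\alpha=-\dbar^*\big(\sA^j\wedge\del_j\alpha+\sC^a\wedge\iota_a\alpha\big).
\end{equation}
In the coordinates $w$, this is a determined second-order system for the coefficients of $\sA$ and $\sC$. It is polynomial, with constant coefficients, in these functions and their derivatives. Every second derivative on the right is multiplied by a coefficient of $\sA$, and $\sA(0)=0$. So the system is elliptic at our solution near $0$.

Smooth solutions of analytic elliptic systems are analytic \cite{Morrey}. Hence the coordinates $w$ and the frame $(d_L\bar w,\vartheta)$ define an analytic structure on $L$.
\end{proof}

\begin{thm}\label{local form}
Near any point $x$, an elliptic algebroid is isomorphic to $f^!\cA^D$, where $f$ is a submersion to a complex manifold and $\cA$ is a holomorphic algebroid whose anchor vanishes at $f(x)$.
\end{thm}

\begin{proof}
As before, we may assume that $\dim M=2n$ and that the anchor of $L_\R$ vanishes at $x$. By Theorem \ref{local analytic} and Corollary \ref{tube}, we have $p^!L\cong\cL^D$ on a local complexification $Y$. The anchor of $\cL$ has complex rank $n$ at $x$. Let $j:Z\to Y$ be a small complex submanifold through $x$, complementary to the image of this anchor. Then $(pj)^!L\cong(j^!\cL)^D$, and the anchor of $j^!\cL$ vanishes at $x$. The map $pj$ is transverse to $L_\R$, so it is a submersion at $x$. Since $\dim_\R Z=2n$, it is a local diffeomorphism. Let $f$ be its inverse.
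\end{proof}

\section{Global analytic structures}\label{global section}

The analytic structures just found need not agree on overlaps. We show that any two differ by an automorphism supported on the overlap. The point is that a local groupoid relating them is itself analytic, by Lemma \ref{linking}, so that its unit section can be approximated.

We use the following form of the approximation theorem of Whitney and Grauert \cite{Whitney,Grauert}; see \cite{Illman}. Consider a smooth map between analytic manifolds, and a locally finite family of compact sets in its domain. Then there is an analytic map which approximates it on each set, to an order and an accuracy prescribed separately for each set.

\begin{prop}\label{comparison}
Let $L$ be an elliptic algebroid on $M$, and let $\alpha$ and $\alpha'$ be analytic structures on its restriction to an open set $O$. There is an automorphism of $L$, covering a diffeomorphism of $M$, which is the identity outside $O$ and carries $\alpha$ to $\alpha'$.
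\end{prop}

\begin{proof}
Let $G$ be a local Lie groupoid integrating $A=L_\R$ \cite{CF}. Shrink it so that it is Hausdorff and its source fibres are balls. The first paragraph of the proof of Proposition \ref{ssc} uses only the invariant vector fields. It gives $\theta:s^!L\to t^!L$ with real part $\Ad$ and $u^!\theta=\Id$.

Apply Corollary \ref{tube} to $\alpha$ and $\alpha'$. We obtain tubes $p:Y\to O$ and $p':Y'\to O$, with $p^!L\cong\cL^D$ and $p'^!L\cong\cL'^D$. Put
\[
G_O=s^{-1}O\cap t^{-1}O,\qquad Z=Y'\times_OG_O\times_OY.
\]
The pullback of $\theta$ to $Z$ identifies the pullbacks of $\cL^D$ and $\cL'^D$. By \eqref{Ad}, an element of their common real part is the same as a pair of elements $(v',b)\in p'^!A$ and $(v,a)\in p^!A$; its anchor is $(v',b^R+a^L,v)$. So Lemma \ref{linking} applies. It makes $Z$ a complex manifold, for which the projection $Z\to Y'\times Y$ and the identification of algebroids are holomorphic.

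This projection is transverse to the analytic submanifold $O\times O$, since we can move freely along the fibres of $p$ and $p'$. The preimage of $O\times O$ is $G_O$, which thus becomes an analytic manifold. The maps $s:G_O\to(O,\alpha)$ and $t:G_O\to(O,\alpha')$ are analytic. So is $\theta:s^!(L,\alpha)\to t^!(L,\alpha')$, because it is the pullback of a holomorphic isomorphism along the analytic inclusion $G_O\subset Z$.

Now approximate $u:(O,\alpha)\to G_O$ by an analytic map $h$. Let the order and accuracy grow so quickly that $h$, extended by $u$ outside $O$, is smooth on $M$ and close to $u$ in the strong $C^1$ topology. Then $sh$ and $th$ are diffeomorphisms of $M$, equal to the identity outside $O$. The composite
\[
L\cong(sh)^!L\xrightarrow{\ \theta_h\ }(th)^!L\cong L
\]
is the required automorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}(a)]
By Theorem \ref{local analytic}, we can cover $M$ by open sets $U_1,U_2,\dots$ over which $L$ has analytic structures. Suppose that we have an analytic structure over $W=U_1\cup\dots\cup U_{j-1}$. Apply Proposition \ref{comparison} with $O=W\cap U_j$. The resulting automorphism preserves $U_j$, and it moves the structure over $U_j$ to one which agrees on $O$ with the structure over $W$. So the latter extends to $W\cup U_j$ without being altered. Induction gives an analytic structure on $L$.

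Uniqueness is the case $O=M$ of the proposition. The last assertion follows from Corollary \ref{tube}, because the normal bundle of $M$ in its complexification is $TM$.
\end{proof}

\begin{cor}\label{gc analytic}
Every generalized complex structure is isomorphic, by a diffeomorphism and a real $B$-field, to an analytic one with analytic twist.
\end{cor}

\begin{proof}
By \cite{Grauert}, $M$ has arbitrarily small Stein neighbourhoods in its complexification. Apply Lemma \ref{stein lemma} to $p^!L$ on one of them, and pull back to $M$. After a real $B$-field transform, we find a real $2$-form $\tau$ such that $(H-i\,d\tau,\,e^{i\tau}L)$ is analytic. In particular $d\tau$ is analytic. Analytic forms compute de Rham cohomology, so $\tau=\tau_0+d\zeta$, with $\tau_0$ real and analytic and $\zeta$ a real $1$-form. By approximation we may take $\zeta$ as small as we like in the strong $C^1$ topology. Then $(H,e^{i\,d\zeta}L)$ is analytic.

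We conclude by Moser's argument. For small $\zeta$, each $L_r=e^{ir\,d\zeta}L$ with $0\le r\le1$ is a generalized complex structure $\II_r$. The real section $a_r=\II_r\zeta$ satisfies $a_r+i\zeta\in\Gamma(L_r)$. For a section $\ell_r=e^{ir\,d\zeta}\ell_0$ of $L_r$ we have
\[
\del_r\ell_r=-[i\zeta,\ell_r]\equiv[a_r,\ell_r]\pmod{L_r}.
\]
Hence the real Courant automorphisms generated by $[a_r,\cdot]$ carry $L$ to $L_r$. They exist up to time $1$, because $\rho(a_r)$ is bounded in a complete metric when $\zeta$ is small.
\end{proof}

\begin{rem}
At a point where $P$ vanishes, Theorem \ref{local form} and Lemma \ref{stein lemma} give $e^{B+i\tau}L=L_\pi$ locally, with $\tau$ closed. The same Moser argument, with a primitive $\zeta$ of $\tau$ vanishing at the point, removes $\tau$. This recovers the essential case of Bailey's theorem \cite{Bailey}.
\end{rem}

\section{Existence of integrations}\label{existence section}

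The results so far turn a generalized complex structure into a twisted holomorphic Dirac structure on a tube. To reach a Poisson structure we must remove the twist and make the leafwise $2$-form nondegenerate. Both steps meet topological obstructions, which we remove by pulling back.

Call a surjective submersion with $1$-connected fibres a \emph{Morita submersion}. We use the fact that a surjective submersion with $k$-connected fibres is a $(k+1)$-connected map, since it is a Serre microfibration \cite[Proposition 2.6]{GRW}. In particular, a composite of Morita submersions is a Morita submersion. Theorem \ref{global}(b) is a special case of the following.

\begin{thm}\label{poisson model}
For every elliptic Dirac structure $(H,L)$ on $M$, there are a Stein holomorphic Poisson manifold $(X,\pi)$ and a Morita submersion $p:X\to M$ such that $(p^*H,p^!L)\cong(0,L_\pi)$.
\end{thm}

In the proof we may assume that $M$ is connected.

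\subsection{Removing the twist}

\begin{lem}\label{twist}
There is a Morita submersion $E\to M$ with $H^3(E;\C)=0$.
\end{lem}

\begin{proof}
Triangulate $M$. For $x\in M$, let $S(x)$ be the set of vertices at which the barycentric coordinate of $x$ is positive, and let $S_{\max}(x)$ be the set at which it is largest. For a subcomplex $\Sigma$, the set $N(\Sigma)=\{y:S_{\max}(y)\in\Sigma\}$ is the open star of $\Sigma$ in the barycentric subdivision. It deformation retracts onto $\Sigma$. Put
\[
E=\{(x,y)\in M\times M:\ S_{\max}(y)\subset S(x),\ |S_{\max}(y)|\le3\}.
\]
This set is open, because under a small perturbation $S$ can only grow and $S_{\max}$ can only shrink.

The fibre of the first projection over $x$ is $N(\Sigma_x)$, where $\Sigma_x$ is the $2$-skeleton of the simplex spanned by $S(x)$. It is nonempty and $1$-connected. The second projection maps $E$ onto $N(\Sigma)$, where $\Sigma$ is the $2$-skeleton of $M$. Its fibres are open stars of simplices, which are contractible. So $E$ has the homotopy type of a $2$-dimensional complex.
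\end{proof}

\subsection{Removing the degeneracy}

At each point, a Dirac structure $L$ is determined by the subspace $R=\rho(L)$ and the $2$-form $\epsilon$ on $R$ given by $\epsilon(v,\cdot)=\xi|_R$ for $v+\xi\in L$. It is the graph of a bivector exactly when $\epsilon$ is nondegenerate.

\begin{defn}
A \emph{stabilization} of $L$ is a complex vector bundle $F$ with a section $\kappa$ of $\wedge^2(T_\C M\oplus F)^*$, such that $\epsilon+\kappa$ is nondegenerate on $R\oplus F$ at every point.
\end{defn}

The condition says that the bundles $e^\kappa(L\oplus F)$ and $T_\C M\oplus F$ are transverse, so it is open in $\kappa$. If $(F,\kappa)$ stabilizes $L$, then $(F,\kappa-\beta)$ stabilizes $e^\beta L$.

\begin{lem}\label{stabilize}
There is a Morita submersion $p:E\to M$ such that $p^!L$ has a stabilization.
\end{lem}

\begin{proof}
Let $\mathsf K\subset\wedge^\bullet T^*_\C M$ be the pure spinor line bundle of $L$ \cite{Gualtieri}. At each point it is spanned by $e^{-\epsilon}\wedge\nu$, where $\nu$ spans the top exterior power of the annihilator of $R$. In particular, $\dim R$ has constant parity. Choose $F$ to be the sum of a line bundle and a trivial bundle of rank $1$ or $2$, such that $\dim(R\oplus F)$ is even and $\det(T_\C M\oplus F)^*\cong\mathsf K$. Fix such an isomorphism.

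For each element $\kappa$ of $\wedge^2(T_\C M\oplus F)^*$, the map
\[
\mathsf K\to\det(T_\C M\oplus F)^*,\qquad\varphi\mapsto(e^{-\kappa}\wedge\varphi)_{\mathrm{top}},
\]
is now a complex number $\Pf(\kappa)$. This defines a smooth function on the total space of $\wedge^2(T_\C M\oplus F)^*$. On each fibre it is a nonzero multiple of the Pfaffian of $(\epsilon+\kappa)|_{R\oplus F}$. Hence $1$ is a regular value on each fibre, and $E=\Pf^{-1}(1)$ is a manifold which submerses onto $M$.

If $\dim(R\oplus F)=2m$ at $x$, then the fibre of $E$ over $x$ is the product of an affine space and $SL(2m,\C)/Sp(2m,\C)$. Although $m$ varies with $x$, every fibre is $1$-connected. So $p:E\to M$ is a Morita submersion.

Split $TE=p^*TM\oplus T^v$. The bundle $T^v$ is complex, so it carries a nondegenerate $2$-form. The data of $p^!L$ are $R\oplus T^v_\C$ and $p^*\epsilon$. Therefore the sum of the form on $T^v$ and the tautological form $\kappa$ is a stabilization, with bundle $p^*F$.
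\end{proof}

\subsection{The holomorphic Poisson manifold}

\begin{proof}[Proof of Theorem \ref{poisson model}]
By Lemmas \ref{twist} and \ref{stabilize}, we may assume that $H$ is exact and that $L$ has a stabilization. Give $L$ an analytic structure, and let $p_0:Y\to M$ be the tube of Corollary \ref{tube}. Shrink $Y$ to a Stein neighbourhood of $M$ \cite{Grauert}. By Lemma \ref{stein lemma}, $p_0^!L$ is isomorphic to $T^{0,1}Y\oplus\cL$, where $\cL$ is an untwisted holomorphic Dirac structure.

From now on, $TY$ denotes the holomorphic tangent bundle. Under $TY|_M=T_\C M$, the restriction $\cL|_M$ is a transform of $L$ by a $2$-form, so it has a stabilization $(F,\kappa)$. We may take $F$ to be analytic, by approximating a classifying map into a Grassmannian. We may then take $\kappa$ to be analytic as well. Both extend holomorphically to a smaller Stein neighbourhood, which we still call $Y$.

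We next remove the component $\kappa_0$ of $\kappa$ in $\wedge^2T^*Y$. Add to $F$ the bundle $TY\oplus T^*Y$, and add to $\kappa$ its symplectic form $((v,\xi),(v',\xi'))\mapsto\xi'(v)-\xi(v')$. This is again a stabilization along $M$. The map $\psi(v)=(v,\tfrac12\iota_v\kappa_0)$ pulls the added form back to $-\kappa_0$. The shear
\[
(v,e,e')\longmapsto(v,e,e'+\psi(v))
\]
of $TY\oplus F\oplus(TY\oplus T^*Y)$ preserves $\epsilon$ and its domain. Pulling back by it, we obtain a stabilization of the form $\kappa=\kappa_1+\kappa_2$, with $\kappa_1$ in $F^*\otimes T^*Y$ and $\kappa_2$ in $\wedge^2F^*$, where $F$ now denotes the enlarged bundle.

Let $q:F\to Y$ be the total space, which is Stein, and let $\mathcal E$ be its Euler vector field. Since $Y$ is Stein, $F$ has a holomorphic connection. Use it to regard $\kappa_1$ and $\kappa_2$ as $2$-forms on the total space. Then
\[
\tilde\kappa=d\,\iota_{\mathcal E}\big(\kappa_1+\tfrac12\kappa_2\big)
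\]
is closed and holomorphic, and it equals $\kappa$ along the zero section. The holomorphic Dirac structure $e^{\tilde\kappa}q^!\cL$ has data $(R\oplus F,\epsilon+\kappa)$ at points of $M$. Near $M$ it is therefore the graph of a holomorphic Poisson structure $\pi$. With $p=p_0q$, we have $(p^*H,p^!L)\cong(0,L_\pi)$ there.

It remains to choose the neighbourhood. Near the totally real submanifold $M\subset F$, identify the retraction $p$ with the projection of a Euclidean vector bundle, and let $\varrho$ be the squared norm. This function is strictly plurisubharmonic near $M$. Choose $h:M\to(0,\infty)$ small in the strong $C^2$ topology, so that $\pi$ is defined and $\varrho-hp$ is plurisubharmonic on the closed disc bundle $\{\varrho\le hp\}$. Put $X=\{\varrho<hp\}$. The fibres of $p:X\to M$ are balls. If $\phi\ge0$ is a strictly plurisubharmonic exhaustion of $F$, then $\phi+1/(hp-\varrho)$ is one of $X$. So $X$ is Stein.
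\end{proof}

\subsection{The integration}

\begin{proof}[Proof of Theorem \ref{main}]
A surjective submersion onto $M$ is a complete transversal for every groupoid over $M$. Theorem \ref{global} provides a gauge over such a map, for every elliptic algebroid and for every generalized complex structure. So the functors of Theorem \ref{fully faithful} are essentially surjective, which proves (c). The Weinstein groupoid has $1$-connected source fibres, so (a) and (b) follow from Proposition \ref{ssc}.
\end{proof}

\begin{cor}
If the Poisson structure of a generalized complex manifold $M$ is integrable, then $M$ has an integration whose atlas is the Weinstein groupoid of a Stein holomorphic Poisson manifold $X$. In particular, the underlying real Poisson manifolds of $M$ and $X$ are Morita equivalent in the sense of \cite{Xu}.
\end{cor}

\begin{proof}
Take $X$ from Theorem \ref{global}(b), and give $G[X]$ the form \eqref{induced}. Each source fibre of $G[X]$ maps to a source fibre of $G$ by a Morita submersion, and so is $1$-connected.
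\end{proof}

\begin{rem}\label{optimal}
The fibres in Theorem \ref{global}(b) cannot in general be $2$-connected. If they were, then $p^*$ would be injective on $H^3$, which forces $[H]=0$. This fails for the generalized complex Hopf surface of \cite{GK,BG}.
\end{rem}

\section{Examples}\label{examples section}

Each of the following examples lies outside the scope of the theorem of \cite{BG}, for a different reason.

\subsection{A nonintegrable Poisson structure}

Let $(S,\Omega_S)$ be a K3 surface of Picard number at most $19$, and let $\pi=z\,\Omega_S^{-1}$ on $S\times\C$. The monodromy group of the leaf $z=1$ is given by the variation of symplectic areas of spheres \cite{CF2}. It is therefore isomorphic, by a linear map, to the group of periods of $\Omega_S$. This subgroup of $\C$ has rank at least $3$, so it is not discrete, and the real Poisson structure is not integrable. The product with the Hopf surface is a generalized complex manifold which is neither integrable nor globally holomorphic Poisson. Theorems \ref{main}(b) and \ref{global}(b) apply to it.

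\subsection{Source fibres which are not simply connected}

Let $M$ be a complex manifold, so that $P=0$ and $L=T^{0,1}M\oplus T^*_{1,0}M$. An integral affine structure on $M$ gives a Lagrangian lattice $\Lambda\subset T^*M$ and a symplectic groupoid $G=T^*M/\Lambda$. By Proposition \ref{ssc}, the only possible form $\varpi$ on the cover $T^*M$ is the canonical holomorphic symplectic form. It descends to $G$ exactly when the local sections of $\Lambda$ are imaginary parts of closed $(1,0)$-forms. By Theorem \ref{main}(c), $L$ comes from a weak holomorphic symplectic structure on $G$ if and only if the affine functions are pluriharmonic.

\subsection{Other Courant algebroids}

Let $\mathbb E$ be any transitive Courant algebroid, exact or not, with a generalized complex structure $L$. Since $L\oplus\bar L=\mathbb E_\C$, the algebroid $L$ is elliptic. It is therefore analytic, it has the local form of Theorem \ref{local form}, and it integrates to a weak holomorphic structure on the Weinstein groupoid of $L_\R$.

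\end{document}
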